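\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Schur-finite elements as multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Schur-finite elements of a $\lambda$-ring are the multipliers
of an additive group. This gives a short proof of the theorem of Mazza and
Weibel that they form a subring.
\end{abstract}

\maketitle

Schur-finite elements were introduced by Mazza and Weibel \cite{MW} as a
substitute for finite-dimensional elements in $\lambda$-rings where the
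splitting principle may not be available. Their main theorem \cite[4.11]{MW}
says that these elements form a subring, which contains all finite-dimensional
elements. The purpose of this note is to give a direct reason for this. If $R$
is a $\lambda$-ring and $\Lambda$ is the ring of symmetric functions, there is
an additive subgroup $T$ of $R\otimes\Lambda$ such that
\[
x\in R \text{ is Schur-finite}\quad\Longleftrightarrow\quad xT\subseteq T.
\]
The condition on the right is visibly preserved by sums, negatives and products.

The proof in \cite{MW} treats these three operations separately. For products,
it uses the Littlewood--Richardson rule to compute the kernel of the map from
$\Lambda$ to a universal finite-dimensional $\lambda$-ring, embeds the
universal Schur-finite $\lambda$-rings in polynomial rings, and descends from
the tensor product of two such embeddings. The theorem can also be deduced from
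the hook theorems of Berele and Regev \cite{BR}, which come from the
representation theory of Lie superalgebras. Deligne argues in a similar way for
objects of a tensor category in \cite[\S1]{Deligne}. More recently, Deninger
\cite[2.8]{Deninger} has proven the closely related result that the power
series of finite Hankel rank form a subring of the big Witt ring.

The argument given here needs no representation theory, no
Littlewood--Richardson rule, and no splitting or descent. It consists of one
application of the Pieri rule (Lemma \ref{hook}) and one of the Cauchy identity
(Proposition \ref{multiplier}). The lemma is a dual form of a known result. We
have not found the proposition in the literature.

We recall the identities we need, and prove the lemma, in Section~1. The theorem
is proven in Section~2. The proof in \cite{MW} also shows that the operations
$\lambda^r$ preserve Schur-finiteness, and we recover this supplement in
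Section~3.

\subsection*{Notation}
All $\lambda$-rings are special, as in \cite{MW}. The ring $\Lambda$ is the free
$\lambda$-ring on $e_1$, so an element $x$ of a $\lambda$-ring $R$ determines a
$\lambda$-ring map $\Lambda\to R$, written $f\mapsto f(x)$. It sends the
elementary and complete symmetric functions $e_i$ and $h_i$ to $\lambda^i(x)$
and $\sigma^i(x)=(-1)^i\lambda^i(-x)$; here $e_0=h_0=1$. The tensor product
over $\Z$ of two $\lambda$-rings is their coproduct as $\lambda$-rings. See
\cite{AT} and \cite{Knutson} for this background.

An element $x$ is {\it even} if $\lambda^i(x)=0$ for all large $i$, a
{\it line element} if $\lambda^i(x)=0$ for all $i>1$, and
{\it finite-dimensional} if it is a difference of two even elements. It is
{\it Schur-finite} if there is a partition $\beta$, called a {\it bound} for
$x$, such that the Schur function $s_\pi$ vanishes at $x$ whenever the diagram
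of $\pi$ contains that of $\beta$.

\section{Schur functions in a hook}

In this section we describe the span of the Schur functions whose diagrams fit
into $m$ rows and $n$ columns. We take the following standard facts from
\cite[Ch.\,I]{MacD}.

The $s_\pi$ are a $\Z$-basis of $\Lambda$. There is a ring involution $\omega$
of $\Lambda$ which exchanges $h_i$ with $e_i$, and $s_\pi$ with $s_{\pi'}$,
where $\pi'$ is the conjugate partition. The Jacobi--Trudi identity
\cite[I(3.5)]{MacD} reads $s_\pi=\det(e_{\pi'_i-i+j})$. The Pieri rule
\cite[I(5.16)]{MacD} reads
\begin{equation}\label{pieri}
h_i\,s_\mu=\sum s_\rho,\quad\text{over all $\rho$ with }|\rho|=|\mu|+i
\text{ and }\rho_1\ge\mu_1\ge\rho_2\ge\mu_2\ge\cdots.
\end{equation}
Finally, any two elements $u,v$ of a $\lambda$-ring satisfy the Cauchy identity
\begin{equation}\label{cauchy}
\sigma^N(uv)=\sum_{|\pi|=N}s_\pi(u)\,s_\pi(v).
\end{equation}
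This is \cite[I(4.3)]{MacD} for the two generators of the free $\lambda$-ring
$\Lambda\otimes\Lambda$, and the general case follows by specialization.

\begin{Definition}
For $m,n\ge0$, the {\it hook} $H(m,n)$ is the set of partitions $\pi$ with
$\pi_{m+1}\le n$. We write $F_{m,n}$ for the additive subgroup of $\Lambda$
generated by the products
\[
h_{i_1}\cdots h_{i_m}\,e_{j_1}\cdots e_{j_n}
\qquad(\text{all indices}\ge0).
\]
\end{Definition}

By definition we have $F_{m,n}F_{p,q}\subseteq F_{m+p,n+q}$. A partition lies
outside $H(d,d)$ exactly when it contains the square of side $d+1$, and every
partition is contained in a square. Hence $x$ is Schur-finite if and only if,
for some $d$, we have $s_\pi(x)=0$ for all $\pi\notin H(d,d)$.

\begin{Lemma}\label{hook}
The $s_\pi$ with $\pi\in H(m,n)$ are a $\Z$-basis of $F_{m,n}$.
\end{Lemma}

\begin{proof}
We use induction on $m+n$, the case $m=n=0$ being trivial. Since $\omega$
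exchanges the assertions for $(m,n)$ and $(n,m)$, we may assume that $m\ge1$.
By induction, $F_{m,n}$ is spanned by the $h_is_\mu$ with $\mu_m\le n$. Each
term $s_\rho$ of such a product has $\rho_{m+1}\le\mu_m\le n$ by \eqref{pieri},
so $\rho\in H(m,n)$.

Conversely, let $\pi\in H(m,n)$ and put $\mu=(\pi_2,\pi_3,\dots)$, so that
$h_{\pi_1}s_\mu\in F_{m,n}$. By \eqref{pieri}, $s_\pi$ occurs once in this
product. Any other term $s_\rho$ has $\rho\in H(m,n)$, $|\rho|=|\pi|$ and
$\rho_j\le\pi_j$ for all $j\ge2$, and therefore $\rho_1>\pi_1$. Descending
induction on $\pi_1$, with $|\pi|$ fixed, now gives $s_\pi\in F_{m,n}$.
\end{proof}

\begin{Remark}
Lemma \ref{hook} is dual to the linear independence of the hook Schur functions
of \cite{BR}, and to the kernel computation in \cite[4.2]{MW}; see Proposition
\ref{kernel} below. Removing the first row by means of the Pieri rule is a
familiar device, used for example by Dvir \cite{Dvir}.
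\end{Remark}

\section{The subring of Schur-finite elements}

In this section we fix a $\lambda$-ring $R$ and work in the $\lambda$-ring
$A=R\otimes\Lambda$. We regard $R$ as a subring of $A$ and put
$\xi=1\otimes e_1$. Thus $f(\xi)=1\otimes f$, and the $s_\pi(\xi)$ are a basis
of the $R$-module $A$. The submodules $A_k=R\otimes F_{k,k}$ satisfy
$A_kA_l\subseteq A_{k+l}$. By Lemma \ref{hook}, $A_k$ is spanned by the basis
elements $s_\pi(\xi)$ with $\pi\in H(k,k)$.

\begin{Definition}
An element $z$ of $A$ is {\it tame}, of level $k$, if $\sigma^i(z)$ and
$\lambda^i(z)$ lie in $A_k$ for all $i\ge0$. We write $T$ for the set of
elements which are tame of some level.
\end{Definition}

For example, $0$ has level $0$ and $\xi$ has level $1$. If $z$ has level $k$
then so does $-z$, because changing the sign of $z$ exchanges $\sigma^i(z)$ and
$\lambda^i(z)$ up to sign. If $w$ has level $l$ then $z+w$ has level $k+l$, by
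the formula $\lambda^N(z+w)=\sum\lambda^i(z)\lambda^{N-i}(w)$ and the same
formula for $\sigma^N$. Hence $T$ is an additive subgroup of $A$.

\begin{Proposition}\label{multiplier}
An element $x$ of $R$ is Schur-finite if and only if $xT\subseteq T$.
\end{Proposition}

\begin{proof}
Suppose that $s_\pi(x)=0$ for all $\pi\notin H(d,d)$, and let $z$ be tame of
level $k$. If $\pi\in H(d,d)$ then, by Lemma \ref{hook}, $s_\pi(z)$ is a
$\Z$-linear combination of products of $2d$ elements of the form $\sigma^i(z)$
or $\lambda^j(z)$. It therefore lies in $A_{2dk}$, and \eqref{cauchy} gives
\[
\sigma^N(xz)=\sum_{|\pi|=N}s_\pi(x)\,s_\pi(z)\ \in\ A_{2dk}
\qquad\text{for all }N.
\]
Applying this to $-z$ shows that $\lambda^N(xz)\in A_{2dk}$ as well. So $xz$ is
tame.

Conversely, if $xT\subseteq T$ then $x\xi$ is tame, say of level $k$. Then
$\sigma^N(x\xi)=\sum_{|\pi|=N}s_\pi(x)\,s_\pi(\xi)$ lies in $A_k$ for all $N$.
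Reading off coefficients, we get $s_\pi(x)=0$ for all $\pi\notin H(k,k)$.
\end{proof}

\begin{Theorem}[Mazza--Weibel]\label{main}
In every $\lambda$-ring $R$, the set of Schur-finite elements is a subring, and
every finite-dimensional element belongs to it.
\end{Theorem}

\begin{proof}
Since $T$ is an additive group, the set $\{x\in R: xT\subseteq T\}$ contains $1$
and is closed under differences and products. By Proposition \ref{multiplier},
this proves the first assertion.

For the second, it now suffices to consider an even element $x$, say with
$\lambda^i(x)=0$ for $i>r$. If $\pi$ has more than $r$ rows then $\pi'_1>r$, so
the first row of the Jacobi--Trudi matrix $(\lambda^{\pi'_i-i+j}(x))$ is zero
and $s_\pi(x)=0$. Thus $(1^{r+1})$ is a bound for $x$.
\end{proof}

The statement in \cite{MW} also recalls the classical fact that the
finite-dimensional elements themselves form a subring. We did not use this, but
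it follows from the last paragraph. Sums of even elements are clearly even. If
$\lambda^i(x)=\lambda^i(y)=0$ for $i>r$, then the dual Cauchy identity
$\lambda^N(xy)=\sum_{|\pi|=N} s_\pi(x)s_{\pi'}(y)$ of \cite[I(4.3$'$)]{MacD}
shows that $\lambda^N(xy)=0$ for $N>r^2$.

\begin{Remark}
Keeping both indices yields explicit bounds. Say that $z$ has type $(p,q)$ if
$\sigma^i(z)\in R\otimes F_{p,q}$ and $\lambda^i(z)\in R\otimes F_{q,p}$ for all
$i$. If $s_\pi(x)=0$ outside $H(m,n)$, the proof of Proposition
\ref{multiplier} shows that $xz$ then has type $(mp+nq,\,mq+np)$. Now $\xi$ has
type $(1,0)$. So if $s_\pi(y)=0$ outside $H(p,q)$, then $y\xi$ has type $(p,q)$,
and hence $s_\pi(xy)=0$ outside $H(mp+nq,\,mq+np)$. This is the hook found by
Berele and Regev for Kronecker products \cite[3.26]{BR}. In that language, the
first half of the proof of Proposition \ref{multiplier} plays the part of
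Littlewood's formula \cite{Littlewood} for the Kronecker product with a product
of symmetric functions.
\end{Remark}

\section{Schur-finiteness of $\lambda^r(x)$}

In this section we show that the subring of Theorem \ref{main} is a
$\lambda$-subring. Here we follow the idea in \cite{MW} of comparing $x$ with a
generic difference of sums of line elements.

Let $P=\Z[a_1,\dots,a_m,b_1,\dots,b_n]$ be the polynomial $\lambda$-ring in which
each variable is a line element, and put $X=\sum a_i-\sum b_j$. The next result
is the kernel computation of \cite[4.2]{MW}.

\begin{Proposition}\label{kernel}
An element $f=\sum c_\pi s_\pi$ of $\Lambda$ satisfies $f(X)=0$ if and only if
$c_\pi=0$ for all $\pi\in H(m,n)$.
\end{Proposition}

\begin{proof}
We compute in $P\otimes\Lambda$. For a line element $a$ of $P$ we have
$\sigma^i(a\xi)=a^i\otimes h_i$ and $\sigma^i(-a\xi)=(-a)^i\otimes e_i$.
Expanding $\sigma^N(X\xi)$ both by \eqref{cauchy} and by the formula for a sum,
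we obtain
\[
\sum_{|\pi|=N}s_\pi(X)\otimes s_\pi=
\sum a_1^{i_1}\cdots a_m^{i_m}(-b_1)^{j_1}\cdots(-b_n)^{j_n}
\otimes h_{i_1}\cdots h_{i_m}e_{j_1}\cdots e_{j_n},
\]
where the indices on the right add up to $N$. Let $\phi:\Lambda\to\Z$ be the
additive map with $\phi(s_\pi)=c_\pi$. Apply $1\otimes\phi$ and sum over $N$. The
left side becomes $f(X)$, and the right side becomes a polynomial whose
coefficients are, up to sign, the values of $\phi$ on the generators of
$F_{m,n}$. Thus $f(X)=0$ if and only if $\phi(F_{m,n})=0$, and Lemma \ref{hook}
finishes the proof.
\end{proof}

\begin{Corollary}
If $x$ is Schur-finite, then so is $\lambda^r(x)$ for every $r$.
\end{Corollary}

\begin{proof}
Choose $d$ so that $s_\pi(x)=0$ for all $\pi\notin H(d,d)$, and take $m=n=d$. By
Proposition \ref{kernel}, every $f\in\Lambda$ which vanishes at $X$ vanishes at
$x$. The ring $P$ is generated by line elements, so all of its elements are
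Schur-finite by Theorem \ref{main}. Let $\beta$ be a bound for $\lambda^r(X)$.
If $\pi$ contains $\beta$, the element $f=s_\pi(e_r)$ of $\Lambda$ satisfies
$f(X)=s_\pi(\lambda^rX)=0$, and hence $s_\pi(\lambda^rx)=f(x)=0$.
\end{proof}

\begin{thebibliography}{MacD}

\bibitem[AT]{AT}
M. F. Atiyah and D. O. Tall, Group representations, $\lambda$-rings and the
$J$-homomorphism, {\it Topology} {\bf 8} (1969), 253--297.

\bibitem[BR]{BR}
A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics
and to representations of Lie superalgebras, {\it Adv. Math.} {\bf 64} (1987),
118--175.

\bibitem[Del]{Deligne}
P. Deligne, Cat\'egories tensorielles, {\it Mosc. Math. J.} {\bf 2} (2002),
227--248.

\bibitem[Den]{Deninger}
C. Deninger, Rational Witt vectors and associated sheaves, preprint (2025),
arXiv:2508.05329.

\bibitem[Dv]{Dvir}
Y. Dvir, On the Kronecker product of $S_n$ characters, {\it J. Algebra}
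{\bf 154} (1993), 125--140.

\bibitem[Kn]{Knutson}
D. Knutson, {\it $\lambda$-rings and the representation theory of the symmetric
group}, Lecture Notes in Math. 308, Springer, 1973.

\bibitem[Li]{Littlewood}
D. E. Littlewood, The Kronecker product of symmetric group representations,
{\it J. London Math. Soc.} {\bf 31} (1956), 89--93.

\bibitem[MacD]{MacD}
I. G. Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[MW]{MW}
C. Mazza and C. Weibel, Schur-finiteness in $\lambda$-rings, {\it J. Algebra}
{\bf 374} (2013), 66--78. Numbering as in arXiv:1011.1444.

\end{thebibliography}

\end{document}
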